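# A Hurewicz theorem for strict ω-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what the polygraphic homology of a strict ω-category measures in high degree. To each cell $x$ of a strict ω-category $X$ we attach local homology groups $\mathcal H_q(X)(x)$, from which polygraphic homology is assembled by a spectral sequence. We prove that, for an $r$-cell $x$, this group is the homotopy group $\pi_q(X,x)$ as soon as $q\ge r+5$. No hypothesis is made on $X$, and the bound is optimal for every $r$.

We deduce an analogue of the Brown–Higgins theorem. The homotopy theory of strict ω-categories whose cells above dimension $m$ are weakly invertible is that of their $(m+4)$-truncations equipped with a chain complex of modules. We also deduce that the local homology of an $n$-category vanishes above degree $n+4$. This gives an obstruction to homological coherence that already appears for finite 2-categories with no non-trivial endomorphisms.

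## Introduction

This paper concerns the relation between the homology and the homotopy groups of strict ω-categories. All ω-categories below are small and strict.

**Background: two homologies.** The *singular homology* of an ω-category $X$ is the homology of its Street nerve. Its *polygraphic homology*, due to Métayer [Mét], is the homology of the abelianization $\lambda(P)$ of a free resolution $P\to X$. Guetta [Gue] constructed a comparison map $H^{\rm sing}_\bullet(X)\to H^{\rm pol}_\bullet(X)$, called $X$ *homologically coherent* when it is invertible, and asked which ω-categories have this property.

Extending a theorem of Lafont and Métayer on monoids [LM], he proved that all 1-categories do. The commutative monoid $\mathbb N$, viewed as a 2-category, does not, as Ara and Maltsiniotis observed. Guetta conjectured that for free 2-categories the only obstruction is the presence of a *bubble*, a non-trivial endomorphism of a unit 1-cell.

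These statements describe cases where polygraphic homology equals a known invariant. They leave open a more basic question:

> What does polygraphic homology compute for an arbitrary ω-category?

**Polygraphic homology, one cell at a time.** The cells of $X$ are the objects of an ordinary category $\mathcal K(X)$, whose morphisms are the ways of putting a cell in a context. We define functors $\mathcal H_q(X):\mathcal K(X)\to\mathbf{Ab}$, the *local homology* of $X$, with a spectral sequence
$$H_p(\mathcal K(X);\mathcal H_q(X))\Longrightarrow H^{\rm pol}_{p+q}(X).$$
Let $\pi_q(X,x)$ be the group of weakly invertible $q$-cells from the iterated unit on $x$ to itself, up to equivalence. Our main result is Theorem 5.2:

> For every ω-category $X$, every $r$-cell $x$ and every $q\ge r+5$, we have $\mathcal H_q(X)(x)\simeq\pi_q(X,x)$.

The classical Hurewicz theorem needs a connectivity hypothesis and holds in low degrees. This one needs none and holds in all high degrees. For every $r$, it fails in degree $r+4$ (Proposition 7.4).

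**Linearity in high dimension.** Brown and Higgins [BH] showed that an ω-groupoid with strict inverses amounts to a crossed complex, that is, to a 2-groupoid followed by a chain complex of modules. We obtain a version, up to equivalence, that allows non-invertible cells and weak inverses (Theorem 6.4):

> An ω-category whose cells above dimension $m$ are weakly invertible amounts to its $(m+4)$-truncation followed by a chain complex of modules.

For a free ω-category, this chain complex is the upper part of the one that computes local homology. The polygraphic complex with coefficients in contexts therefore records all the structure above dimension $m+4$.

**Consequences for homological coherence.** The local homology of an $n$-category vanishes above degree $n+4$. Its singular counterpart obeys no such bound. For instance, for each $q\ge6$ we find a finite 2-category with three objects, whose hom-categories are posets, whose nerve is a $q$-sphere, and for which $H_q^{\rm pol}=0$. It has no non-trivial endomorphism in any dimension, and in particular no bubble.

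These 2-categories are not free, and we claim nothing about Guetta's conjecture itself. Nor do we compute the local groups in degrees $q\le r+4$, so we do not obtain a full classification of the coherent ω-categories.

**Earlier work.** Contexts, modules and derivations of $n$-categories are due to Guiraud and Malbos [GM1, GM2], and extend the natural systems of Baues and Wirsching [BW]. Guiraud and Malbos also linearized resolutions of 1-categories with these coefficients [GM3]. Guetta and Maltsiniotis [GuM] defined polygraphic homology with coefficients in local systems, and a weak analogue of $\mathcal K(X)$ in dimension 2 appears in [HNP].

The use of the Eckmann–Hilton argument to linearize highly connected strict groupoids is classical; see Simpson [Sim], whose group completion argument is the model for Lemma 4.5, and Ara [Ara]. Strong [Str] has a Hurewicz-type theorem for ω-categories with strict inverses above dimension 1. The new ingredients here are Proposition 3.2 and Lemma 4.3, which bring these ideas to bear on any cell of any ω-category.

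**Organization of the paper.** Section 1 fixes conventions and Section 2 defines local homology. Section 3 shows that, from degree 3 on, linearization commutes with passage to hom-ω-categories. Section 4 computes it for commutative monoids, and Section 5 combines the two. Section 6 proves the classification theorem. Section 7 contains the examples.

## 1. Preliminaries: reversible cells and cylinders

**1.1.** We identify a cell with its iterated units, so that $X_0\subseteq X_1\subseteq\cdots$. The $i$-source $s_i$ and the $i$-target $t_i$ are then defined on all cells, and $x*_iy$ is defined when $s_ix=t_iy$. For an $n$-cell we abbreviate $s_{n-1},t_{n-1}$ to $s,t$.

For parallel $(k-1)$-cells $a,b$, let $X^k(a,b)$ be the ω-category whose $n$-cells are the $(n+k)$-cells of $X$ with $(k-1)$-source $a$ and $(k-1)$-target $b$. For $k=0$ this means $X$, and for $k=1$ we write $X(a,b)$.

Equivalences and trivial fibrations are those of the folk model structure [LMW]. A *resolution* is a trivial fibration whose source is free on a polygraph.

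**1.2.** Coinductively, an $n$-cell $u:a\to b$ is *reversible*, or weakly invertible, if there are an $n$-cell $\bar u:b\to a$ and reversible $(n+1)$-cells $\bar u*_{n-1}u\to a$ and $u*_{n-1}\bar u\to b$. We then write $a\sim b$. We use the following facts from [LMW, §4].

- **(R1)** The relation $\sim$ is a congruence. Reversible $n$-cells include the units, and are stable under compositions, under $\sim$ and under ω-functors. A 1-cell is reversible exactly when it is invertible in the category $\mathrm{ho}(X)$ with objects $X_0$ and arrows $X_1/{\sim}$.
- **(R2)** An equivalence $X\to Y$ induces equivalences on all the $X^k(a,b)$, and a fully faithful functor $\mathrm{ho}(X)\to\mathrm{ho}(Y)$. In particular it reflects reversibility.
- **(R3)** (Division lemma.) Composition with a reversible 1-cell $b\to c$ is an equivalence $X(a,b)\to X(a,c)$.

For $x\in X_{q-1}$, let $\pi_q(X,x)$ be the group of $\sim$-classes of reversible $q$-cells $x\to x$. By (R2), equivalences induce isomorphisms on these groups.

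**1.3.** The *cylinders* of $Z$ are the cells of $\underline{\hom}_{\rm lax}(\mathbb D_1,Z)$. We recall their description from [Gue, §3.3]. An $n$-cylinder $\gamma$ with prescribed source and target is given by two $n$-cells $x,x'$ with the corresponding boundaries, called its *ends*, and an $(n+1)$-cell
$$|\gamma|:\ |t_{n-1}\gamma|*_{n-1}\cdots*_1|t_0\gamma|*_0x\ \longrightarrow\ x'*_0|s_0\gamma|*_1\cdots*_{n-1}|s_{n-1}\gamma|. \tag{1}$$
Lower compositions are performed first. The cell $|\gamma|$ does not depend on the dimension in which $\gamma$ is regarded. If $\delta$ has ends $y,y'$, then
$$|\gamma*_i\delta|=(w*_i|\delta|)*_{i+1}(|\gamma|*_iw'), \tag{2}$$
where $w$ and $w'$ are the $(i+1)$-cells
$$w=t_{i+1}x'*_0|s_0\delta|*_1\cdots*_{i-1}|s_{i-1}\delta|,\qquad w'=|t_{i-1}\gamma|*_{i-1}\cdots*_1|t_0\gamma|*_0s_{i+1}y.$$
The identity cylinder on $x$ has $|\gamma|=x$.

Let $p:P\to X$ be a trivial fibration, and let $\Gamma$ be the ω-category of cylinders of $P$ lying over identity cylinders. The pushout-product of two folk cofibrations for the Gray tensor product is a cofibration [AL]. By adjunction and base change, the ω-functor
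$$\Gamma\to P\times_XP$$
given by the ends is a trivial fibration. For $\gamma\in\Gamma_n$, the $(n+1)$-cell $|\gamma|$ lies over a unit, so it is reversible.

## 2. Contexts and local homology

**2.1.** Consider the category whose objects are the cells of $X$, generated by arrows
$$(y*_i-):x\to y*_ix,\qquad(-*_iy):x\to x*_iy,$$
subject to the following relations. First, $(t_ix*_i-)$ and $(-*_is_ix)$ are the identity of $x$. Second, the associativity and exchange laws hold with any one of their variables replaced by the symbol $-$.

A generator is *reversible* if $y$ is a reversible $(i+1)$-cell. The *category of contexts* $\mathcal K(X)$ is obtained by inverting the reversible generators. It is functorial in $X$. For a 1-category it is the category of factorizations of [BW].

For $i<k$, the exchange law gives the following equalities of arrows with source $x$, and their mirror images:
$$(y*_i-)=\big((y*_it_kx)*_k-\big)\circ(s_ky*_i-)=\big(-*_k(y*_is_kx)\big)\circ(t_ky*_i-). \tag{3}$$

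**2.2.** An *$X$-module* is a functor $M:\mathcal K(X)\to\mathbf{Ab}$. We write $y*_i\xi$ and $\xi*_iy$ for the action of the generators. For $l\ge1$, the relations of 2.1 give an $l$-category $X\ltimes_lM$. It agrees with $X$ below dimension $l$, its $l$-cells are the pairs $(x,\xi)$ with $x\in X_l$ and $\xi\in M(x)$, and
$$(x,\xi)*_i(y,\eta)=(x*_iy,\ \xi*_iy+x*_i\eta).$$

Let $p:P\to X$ be any ω-functor, and let the cells of $P$ act through $p$. A *derivation of degree $l$* assigns to each $x\in P_l$ an element $dx\in M(px)$, subject to the Leibniz rule
$$d(x*_iy)=dx*_iy+x*_idy\qquad(i<l).$$
It vanishes on $P_{l-1}$, since $x=x*_{l-1}x$ there.

There is a universal derivation $x\mapsto[x]$. Its target $\Lambda_l(P/X)$ is the quotient of $\bigoplus_{x\in P_l}\mathbb Z\mathcal K(X)(px,-)$ by the Leibniz rule. We put $\Lambda_l(X)=\Lambda_l(X/X)$. By its universal property, $\Lambda_l(P/X)$ is the left Kan extension of $\Lambda_l(P)$ along $\mathcal K(p)$.

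For $l\ge1$, define $\partial:\Lambda_l(P/X)\to\Lambda_{l-1}(P/X)$ by
$$\partial[x]=[tx]*_{l-1}x-x*_{l-1}[sx].$$
The right-hand side is a derivation. For $i=l-1$ the two middle terms of the Leibniz rule cancel. For $i<l-1$ one uses exchange laws such as $([tx]*_ity)*_{l-1}(x*_iy)=([tx]*_{l-1}x)*_iy$. By (3), both $\partial[tx]*_{l-1}x$ and $x*_{l-1}\partial[sx]$ equal $[t_{l-2}x]*_{l-2}x-x*_{l-2}[s_{l-2}x]$. Hence $\partial\partial=0$, and $\Lambda(P/X)$ is a complex of $X$-modules.

**Lemma 2.3.** *Let $p:P\to X$ be a trivial fibration, let $R$ be free, and let $u,v:R\to P$ satisfy $pu=pv$. The two induced maps $\Lambda(R/X)\to\Lambda(P/X)$ are chain homotopic.*

*Proof.* Lift $(u,v)$ to an ω-functor $x\mapsto\gamma_x$ from $R$ to $\Gamma$. For $x\in R_l$, let $\sigma[x]$ be the class of $|\gamma_x|$ in degree $l+1$. Let $i<l$. In (2), the cells $w$ and $w'$ have class zero and lie over the images of $t_{i+1}x$ and $s_{i+1}y$. Therefore
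$$\begin{aligned}\sigma[x*_iy]&=(t_{i+1}x*_i\sigma[y])*_{i+1}(x*_is_{i+1}y)+(t_{i+1}x*_iy)*_{i+1}(\sigma[x]*_is_{i+1}y)\\&=x*_i\sigma[y]+\sigma[x]*_iy,\end{aligned}$$
so $\sigma$ defines a morphism of modules. Formula (1) gives
$$\partial\sigma[x]=[vx]-[ux]+x*_{l-1}\sigma[sx]-\sigma[tx]*_{l-1}x,$$
where the last two terms are absent for $l=0$. This says that $\partial\sigma+\sigma\partial=v_*-u_*$. ∎

**Definition 2.4.** The *local homology* of $X$ is the sequence of $X$-modules $\mathcal H_q(X)=H_q(\Lambda(P/X))$, where $P\to X$ is a resolution.

Any two resolutions map to each other over $X$. By Lemma 2.3, the definition is independent of $P$ up to canonical isomorphism.

**Proposition 2.5.** *If $P$ is free, then $\Lambda(P/X)$ is a complex of projective modules whose colimit over $\mathcal K(X)$ is $\lambda(P)$. Consequently there is a spectral sequence*
$$E^2_{p,q}=H_p(\mathcal K(X);\mathcal H_q(X))\Longrightarrow H^{\rm pol}_{p+q}(X).$$

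*Proof.* A derivation of degree $l\ge1$ is a lift to $X\ltimes_lM$ of the restriction of $P\to X$ to the $l$-skeleton. It can thus be prescribed freely on the generating $l$-cells. This is also true for $l=0$. So $\Lambda_l(P/X)$ is a sum of representable modules.

The colimit of a representable module is $\mathbb Z$. Taking the colimit turns the presentation of $\Lambda(P/X)$ into that of $\lambda(P)$. The spectral sequence is the hyperhomology spectral sequence of the colimit functor. ∎

**2.6.** By an *$(\infty,m)$-category* we mean a strict ω-category whose $n$-cells are reversible for all $n>m$. If $P$ is one and $d\ge m$, let $\tau_dP$ be the $d$-category obtained by identifying equivalent $d$-cells and discarding the higher cells. By descending induction, the projection $P\to\tau_dP$ reflects equivalence and reversibility of cells of dimension at most $d$.

**Proposition 2.7.** *Let $p:P\to X$ be either*

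*(a) a trivial fibration, or*

*(b) the projection $P\to\tau_dP$, where $P$ is an $(\infty,m)$-category and $d\ge m+2$.*

*Then $\mathcal K(p)$ is an equivalence of categories. In particular $\Lambda(P)(x)\simeq\Lambda(P/X)(px)$ for every cell $x$ of $P$.*

*Proof.* In both cases, cells lift to $P$, as do the composable families occurring in 2.1 and the reversible generators. It is therefore enough to construct isomorphisms $\varphi_{x,x'}:x\to x'$ in $\mathcal K(P)$, for $px=px'$, with three properties:

- they lie over identities;
- $\varphi_{x',x''}\varphi_{x,x'}=\varphi_{x,x''}$;
- they intertwine $(y*_i-)$ with $(y'*_i-)$, and $(-*_iy)$ with $(-*_iy')$, whenever $py=py'$.

Indeed, a quasi-inverse is then obtained by choosing a lift of each cell, lifting each generator, and conjugating by $\varphi$.

(a) Let $\gamma\in\Gamma_n$ have ends $x,x'$. Formula (1), read in any dimension $l>n$, gives arrows
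$$L_\gamma=(|t_{l-1}\gamma|*_{l-1}\cdots*_1|t_0\gamma|*_0-):x\to|\gamma|,\qquad R_\gamma=(-*_0|s_0\gamma|*_1\cdots*_{l-1}|s_{l-1}\gamma|):x'\to|\gamma|.$$
They do not depend on $l$, they lie over identities, and they are composites of reversible generators. Put $\varphi_\gamma=R_\gamma^{-1}L_\gamma$. For an identity cylinder this is the identity.

We claim that $\varphi_\gamma$ is natural in $\gamma\in\mathcal K(\Gamma)$. This can be tested on a $P$-module $M$. For $l$ large, regard $\gamma$ as a cylinder of $P\ltimes_lM$. By (1), the $l$-cylinders $\gamma\to\gamma$ correspond to the pairs of ends $(x,\xi),(x',\xi')$ with $L_\gamma\xi=R_\gamma\xi'$. Composing such a cylinder with $\delta\in\Gamma$, with ends $y,y'$, gives an $l$-cylinder $\gamma*_i\delta\to\gamma*_i\delta$. Hence
$$\varphi_{\gamma*_i\delta}(\xi*_iy)=\varphi_\gamma(\xi)*_iy'.$$
The same argument applies on the other side, and the claim follows.

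Since $\Gamma\to P\times_XP$ is surjective, we have shown in passing that two cells with the same image under a trivial fibration are isomorphic in the category of contexts.

Now let $T$ be the ω-category of triples $(\gamma_{01},\gamma_{12},\gamma_{02})$ in $\Gamma$, where $\gamma_{jk}$ has ends $x_j,x_k$. The composite $T\to P\times_XP\times_XP\to P$ is a trivial fibration, and identity cylinders define a section of it. So every object of $\mathcal K(T)$ is isomorphic to a triple of identity cylinders. The natural transformations $\varphi_{\gamma_{12}}\varphi_{\gamma_{01}}$ and $\varphi_{\gamma_{02}}$ agree on such triples, hence everywhere.

Taking $\gamma_{12}$ to be an identity shows that $\varphi_\gamma$ depends only on the ends of $\gamma$. Transitivity follows. The third property is naturality, since composable pairs of $P\times_XP$ lift to $\Gamma$.

(b) Put $k=d-1$. Cells $x,x'$ with the same image have the same $k$-source and $k$-target. By (3), the arrow $(x*_j-):s_jx\to x$ is a composite of reversible generators for each $j\ge m$, and so is $(-*_jx):t_jx\to x$. Set
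$$\varphi_{x,x'}=(x'*_k-)(x*_k-)^{-1}=(-*_kx')(-*_kx)^{-1}.$$
The two expressions agree because, by (3), both equal $(x'*_{k-1}-)(x*_{k-1}-)^{-1}$. The first two properties are clear. For the third, we have
$$y*_i(x*_k-)=\begin{cases}(y*_ix)*_k(s_ky*_i-)&\text{if }i<k,\\(y*_ix)*_k-&\text{if }i\ge k.\end{cases}$$
This treats composition on the left. Composition on the right is treated in the same way with the second expression for $\varphi$. ∎

## 3. Products and hom-ω-categories

The singular chains of a product form a tensor product. From degree 2 on, $\Lambda$ gives a direct sum instead. This is the source of the difference between the two homologies that we exploit.

**Lemma 3.1.** *For $l\ge2$, the projections induce an isomorphism*
$$\Lambda_l(U\times V)(u,v)\simeq\Lambda_l(U)(u)\oplus\Lambda_l(V)(v).$$

*Proof.* For an object $b$ of $V$, write $\xi\mapsto\xi^b$ for the map induced by $U\times\{b\}\subseteq U\times V$. Define $e,e':\Lambda_l(U)(u)\to\Lambda_l(U\times V)(u,v)$ by
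$$e(\xi)=(t_0u,v)*_0\xi^{s_0v},\qquad e'(\xi)=\xi^{t_0v}*_0(s_0u,v).$$
Say that $e$ *commutes* with a generator $g$ of $\mathcal K(U\times V)$ if $g\circ e=e\circ\mathrm{pr}_1(g)$. Any cell decomposes as
$$(u',v')=(t_0u',v')*_0(u',s_0v'). \tag{4}$$
By (4), exchange and associativity, $e$ commutes with every generator, except possibly those of the form $-*_0(u',v')$ with $v'$ not an object. Symmetrically, $e'$ commutes with every generator, except possibly those of the form $(u',v')*_0-$ with $v'$ not an object.

We show that $e=e'$. Fix $v$. Each generator of $\mathcal K(U)$ lifts to a generator $(u',t_iv)*_i-$ or $-*_i(u',s_iv)$. Both maps commute with this lift, and the lift of a reversible generator is reversible. So the elements on which $e$ and $e'$ agree form a submodule of $\Lambda_l(U)$, and it suffices to consider $[u]$ for $u\in U_l$.

If $v$ is a 1-cell, then $e[u]=[(u,v)]=e'[u]$ by the Leibniz rule, because 1-cells have class zero in degree $l\ge2$. For general $v$, apply this to $s_1v$ and then use the generator $(t_1u,v)*_1-$.

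Thus $e$ is a morphism of modules $\mathrm{pr}_1^*\Lambda_l(U)\to\Lambda_l(U\times V)$. It satisfies $\mathrm{pr}_{1*}e=\mathrm{id}$ and $\mathrm{pr}_{2*}e=0$. Together with the analogous morphism $f$ for $V$, it gives a section of the map in the statement. This section is surjective, since (4) gives $[(u,v)]=e[u]+f[v]$. ∎

**Proposition 3.2.** *Let $a,b$ be objects of $X$ and let $x$ be a cell of $X(a,b)$. For $l\ge2$, the canonical map*
$$\Lambda_l(X(a,b))(x)\longrightarrow\Lambda_{l+1}(X)(x)$$
*is an isomorphism. These maps commute with the differentials.*

*Proof.* The last assertion is clear from the formula for $\partial$. Put $M(x)=\Lambda_l(X(s_0x,t_0x))(x)$. These groups carry the operations $*_i$ for $i\ge1$. We first extend this structure to that of an $X$-module.

Let $\mu:X(b,c)\times X(a,b)\to X(a,c)$ be composition. By Lemma 3.1 it induces maps
$$\mu_*:M(u)\oplus M(v)\to M(u*_0v).$$
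Define $\xi*_0v=\mu_*(\xi,0)$ and $u*_0\eta=\mu_*(0,\eta)$. The exchange laws between $*_0$ and $*_i$ express that $\mu_*$ is a morphism of modules over the product. The isomorphism of Lemma 3.1 is induced by the projections, so it is natural and compatible with triple products. Hence the associativity and unit laws for $*_0$ follow from those of $\mu$.

It remains to see that a reversible 1-cell $y$ acts invertibly. Let $z$ be a reversible 2-cell. By (3) with $k=1$, the operation $sz*_0-$ is invertible if and only if $z*_0-$ is, if and only if $tz*_0-$ is. So $\bar y*_0y$ and $y*_0\bar y$ act invertibly on the left, and therefore so does $y$. The action on the right is symmetric. Thus $M$ is an $X$-module.

The map $x\mapsto[x]\in M(x)$ is a derivation of degree $l+1$ on $X$. The Leibniz rule holds for $i\ge1$ by construction, and for $i=0$ because $\mu_*([u],[v])=[u*_0v]$. We obtain a morphism of modules $\Lambda_{l+1}(X)\to M$.

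The canonical map $j:M\to\Lambda_{l+1}(X)$ is also a morphism of $X$-modules. Only compatibility with $*_0$ needs checking. The maps $j\mu_*$ and $(\xi,\eta)\mapsto j\xi*_0v+u*_0j\eta$ are both morphisms of modules over $X(b,c)\times X(a,b)$. They agree on the elements $([u],[v])$, which generate by Lemma 3.1, so they are equal.

The two morphisms between $M$ and $\Lambda_{l+1}(X)$ preserve the generators $[x]$. They are therefore inverse to each other. ∎

## 4. The case of commutative monoids

**4.1.** In this section $(A,+,0)$ is a commutative monoid in the category of ω-categories. If $s_ix=t_iy=b$, then
$$x+y=(x+b)*_i(b+y)=(x+b)*_i(y+b)=(x*_iy)+b. \tag{5}$$

Let $F$ be the set of cells $x$ such that $s_0x\sim0$ and such that $s_ix$ and $t_ix$ are reversible $i$-cells for all $i\ge1$. By (R1), $F$ is a sub-ω-category of $A$, stable under addition.

**Lemma 4.2.** *For $w\in F_k$ and parallel $(k-1)$-cells $a,b$ of $A$, the ω-functor*
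$$(-)+w:A^k(a,b)\to A^k(a+sw,b+tw)$$
*is an equivalence.*

*Proof.* For $k=0$, regard $A$ as the hom of an ω-category with one object. There $w$ is a 1-cell equivalent to the unit, so (R3) applies. For $k\ge1$, we have $x+w=(b+w)*_{k-1}(x+sw)$. Adding $sw$ is an equivalence by induction and (R2). Composing with the reversible $k$-cell $b+w$ is an equivalence by (R3). ∎

In a general ω-category, a factor of a unit need not be reversible. The next lemma shows that commutativity rules this out.

**Lemma 4.3.** *If $x*_iy$ belongs to $F$, then so do $x$ and $y$.*

*Proof.* Let $z=x*_iy$, $b=s_ix$ and $e=s_iz$. We first show that $b\in F$. The $(i+1)$-cell $s_{i+1}x*_is_{i+1}y=s_{i+1}z$ is reversible. Hence, for $g=s_{i+1}y:e\to b$, there is an $(i+1)$-cell $f:b\to e$ with $f*_ig\sim e$. Applying (5) twice gives
$$(g*_if)+e=f+g=(f*_ig)+b\sim b+e$$
as $(i+1)$-cells. Since $e\in F_i$, Lemma 4.2 and (R2) give $g*_if\sim b$. So $g$ is reversible, $b\sim e$, and $b\in F$.

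By (5), $x+y=z+b$ belongs to $F$. The 0-sources and 0-targets of $x$ and $y$ are among those of $z$ and $b$, so they belong to $F$. By induction on dimension, it is enough to prove the following: if $u,v$ are $n$-cells whose sources and targets lie in $F$, and $u+v$ is reversible, then $u$ is reversible. We have
$$u+v=(u+tv)*_{n-1}(su+v)=(tu+v)*_{n-1}(u+sv).$$
Thus, up to $\sim$, the cell $u+tv$ has a right inverse and $u+sv$ has a left inverse. By Lemma 4.2 and (R2), $u$ has both. ∎

**4.4.** Let $F_l^{\rm gp}$ be the group completion of $(F_l,+)$. The monoid $F_{l-1}$ is a retract of $F_l$ through $s$, so $F_{l-1}^{\rm gp}\subseteq F_l^{\rm gp}$. For $l\ge1$ put
$$G_l=F_l^{\rm gp}/F_{l-1}^{\rm gp},$$
and write $\{x\}$ for the class of $x\in F_l$. The formula $\partial\{x\}=\{tx\}-\{sx\}$ makes $G$ a chain complex. By (5), $\{x*_iy\}=\{x\}+\{y\}$ for $i<l$.

**Lemma 4.5.** *For $l\ge2$, the map $\theta\mapsto\{\theta\}$ is an isomorphism $\pi_l(A,0)\simeq H_l(G)$.*

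*Proof.* It is a well-defined homomorphism by 4.4. We use two observations.

First, every element of $G_n$ is of the form $\{x\}$ modulo boundaries, because $\{\bar y\}+\{y\}$ is a boundary for each $y\in F_n$.

Second, if $x,y\in F_n$ are parallel and $\{x\}=\{y\}$, then $x+w=y+w$ for some $w\in F_n$. Indeed, $x-y$ lies in $F^{\rm gp}_{n-1}$, so $x-y=sx-sy=0$ in $F_n^{\rm gp}$.

For surjectivity, let $\{x\}\in G_l$ be a cycle. There is $w\in F_{l-1}$ with $sx+w=tx+w$; call this cell $a$. Then $x+w$ is a reversible $l$-cell $a\to a$. By Lemma 4.2, $x+w\sim\theta+a$ for some reversible $\theta:0\to0$. So $\{x\}$ is homologous to $\{\theta\}$.

For injectivity, suppose that $\{\theta\}$ is a boundary. Then $\{\theta\}=\partial\{z\}$ for some $(l+1)$-cell $z:u\to v$ of $F$. The cells $\theta+u$ and $v$ are parallel and have the same class. So $\theta+u+w=v+w\sim u+w$ for some $w\in F_l$. With $y=u+w$, this reads
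$$y*_{l-1}(\theta+sy)=\theta+y\sim y.$$
Since $y$ is reversible, $\theta+sy\sim sy$. Lemma 4.2 gives $\theta\sim0$. ∎

**Proposition 4.6.** *For $l\ge2$ there is an isomorphism $\Lambda_l(A)(0)\simeq G_l$ sending $c[x]$ to $\{x\}$, for every $l$-cell $x$ and every arrow $c:x\to0$ of $\mathcal K(A)$. These isomorphisms commute with the differentials.*

*Proof.* By Lemma 4.3, a generator of $\mathcal K(A)$ with target in $F$ has its source in $F$. A reversible generator with source in $F$ has its target in $F$. Hence $F$ is a sieve in $\mathcal K(A)$. Moreover, each cell of $F$ is isomorphic to $0$ in $\mathcal K(A)$, because a reversible cell is isomorphic to its source and to its target.

Since $F$ is a sieve, there is an $A$-module which is constant with value $G_l$ on $F$ and zero elsewhere. The map $x\mapsto\{x\}$, extended by zero, is a derivation into it. This gives a homomorphism $\chi:\Lambda_l(A)(0)\to G_l$ with $\chi(c[x])=\{x\}$, compatible with $\partial$.

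To invert it, we first show that the endomorphisms of $0$ act trivially on $\Lambda_l(A)(0)$. By Lemma 3.1, addition induces maps
$$+_*:\Lambda_l(A)(x)\oplus\Lambda_l(A)(y)\to\Lambda_l(A)(x+y),$$
natural on $\mathcal K(A\times A)$. At $(0,0)$ this is the sum map, by the unit laws. Restricting along $y\mapsto(0,y)$ and to the first summand, we get a morphism from the constant module $\Lambda_l(A)(0)$ to $\Lambda_l(A)$ which is the identity at $0$. This proves the assertion.

For $x\in F_l$, the element $\psi(x)=c[x]$ is therefore independent of $c:x\to0$. These elements generate $\Lambda_l(A)(0)$. Given $x,y\in F_l$, choose an isomorphism $c:(x,y)\to(0,0)$ in $\mathcal K(A\times A)$. The element $c[(x,y)]$ has projections $\psi(x)$ and $\psi(y)$, and its image under $+_*$ is $\psi(x+y)$. So $\psi$ is additive. It vanishes on $F_{l-1}$, and so defines a surjection $G_l\to\Lambda_l(A)(0)$ with $\chi\psi=\mathrm{id}$. ∎

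## 5. The Hurewicz theorem and its consequences

**5.1.** Let $x$ be an $r$-cell of $X$ and let $\theta:x\to x$ be a reversible $q$-cell, with $q\ge r+2$. The generator $(\theta*_{q-1}-):x\to\theta$ is reversible. Put
$$h(\theta)=(\theta*_{q-1}-)^{-1}[\theta]\in\Lambda_q(X)(x).$$
This is a cycle, since $[x]=0$ in degree $q-1$.

**Theorem 5.2.** *Let $X$ be an ω-category and let $x$ be an $r$-cell of $X$.*

1. *For $q\ge r+4$, the map $h$ induces a natural injective homomorphism $\pi_q(X,x)\to H_q(\Lambda(X))(x)$. It is bijective for $q\ge r+5$.*
2. *For $q\ge r+5$ there are canonical isomorphisms*
$$\mathcal H_q(X)(x)\simeq H_q(\Lambda(X))(x)\simeq\pi_q(X,x).$$

*Proof.* Let $A=X^{r+2}(x,x)$. The operations $*_r$ and $*_{r+1}$ are everywhere defined on $A$, have the common unit $x$, and satisfy the exchange law. By the Eckmann–Hilton argument, they make $A$ a commutative monoid with $0=x$.

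Apply Proposition 3.2 $r+2$ times, and then Proposition 4.6. For every $l\ge2$ we obtain isomorphisms
$$\Lambda_{l+r+2}(X)(x)\simeq\Lambda_l(A)(0)\simeq G_l,$$
which commute with the differentials and send $h(\theta)$ to $\{\theta\}$.

Put $l=q-r-2$. Lemma 4.5 identifies $\pi_q(X,x)=\pi_l(A,0)$ with $H_l(G)$. For $l\ge2$, this group embeds in $G_l/\partial G_{l+1}$. For $l\ge3$, it equals $H_q(\Lambda(X))(x)$. This proves 1.

Let $P\to X$ be a resolution and let $\tilde x$ be an $r$-cell over $x$. By Proposition 2.7, $\mathcal H_q(X)(x)=H_q(\Lambda(P))(\tilde x)$. By part 1, the canonical map from this group to $H_q(\Lambda(X))(x)$ is identified with $\pi_q(P,\tilde x)\to\pi_q(X,x)$, which is bijective. ∎

**Corollary 5.3.** *If $C$ is an $n$-category, then $\mathcal H_q(C)=0$ for $q>n+4$. Hence $H^{\rm pol}_\bullet(C)$ is the hyperhomology of the category $\mathcal K(C)$ with coefficients in a complex concentrated in degrees $0,\dots,n+4$.*

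*Proof.* Every cell of $C$ is an $n$-cell, and $\pi_q(C,x)=0$ for $q>n$. The second assertion follows from Proposition 2.5. ∎

**Corollary 5.4.** *If an $r$-cell $x$ is a terminal object of $\mathcal K(X)$, then $H^{\rm pol}_q(X)\simeq\pi_q(X,x)$ for $q\ge r+5$.*

*Proof.* The colimit over $\mathcal K(X)$ is evaluation at $x$. ∎

**5.5.** Let $c_\omega$ be the left adjoint of the Street nerve $N_\omega$. The ω-category $R=c_\omega N_\omega C$ is free, and $\lambda(R)$ is the normalized chain complex of the nerve [Gue, §§3.6 and 4.4]. Using the counit $R\to C$, put $\mathcal H^{\rm sing}_q(C)=H_q(\Lambda(R/C))$.

The counit lifts to any resolution $P\to C$. This gives a map $\Lambda(R/C)\to\Lambda(P/C)$, unique up to homotopy by Lemma 2.3. Its colimit is the comparison map of [Gue, §4.5]; to see this, apply Lemma 2.3 to the two ω-functors $c_\omega N_\omega P\to P$ over $C$.

Say that $C$ is *coherent with all coefficients* if this map becomes a quasi-isomorphism after tensoring with every functor $\mathcal K(C)^{\rm op}\to\mathbf{Ab}$. Both complexes are projective and bounded below, so this holds exactly when the map is itself a quasi-isomorphism. Corollary 5.3 thus gives the following criterion.

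**Corollary 5.6.** *An $n$-category $C$ is coherent with all coefficients if and only if both conditions below hold:*

*(a) $\mathcal H^{\rm sing}_q(C)\to\mathcal H_q(C)$ is an isomorphism for $q\le n+4$;*

*(b) $\mathcal H^{\rm sing}_q(C)=0$ for $q>n+4$.*

Condition (a) involves only the $(n+5)$-skeleton of a resolution. Condition (b) involves no resolution.

## 6. Strict $(\infty,m)$-categories as crossed complexes

Fix $m\ge0$ and put $d=m+4$.

**Definition 6.1.** A *crossed complex of level $m$* consists of:

- a $d$-category $Y$ whose cells above dimension $m$ are reversible;
- a complex of $Y$-modules $L=(\cdots\to L_{d+1}\to L_d)$;
- an isomorphism $L_d/\partial L_{d+1}\simeq\Lambda_d(Y)$.

A morphism $(Y,L)\to(Y',L')$ is a $d$-functor $f:Y\to Y'$ with a chain map $L\to f^*L'$ inducing $f_*$ on $\Lambda_d$. It is a *weak equivalence* if $f$ is an equivalence and the chain map is bijective on $H_q$ for all $q>d$.

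**6.2.** Let $X$ be an $(\infty,m)$-category and let $Y=\tau_dX$. Derivations of degree $d$ on $Y$ are the same as derivations of degree $d$ on $X$, with values in $Y$-modules, that agree on equivalent cells. Hence $\Lambda_d(Y)=\Lambda_d(X/Y)/\partial\Lambda_{d+1}(X/Y)$, and
$$\Phi(X)=(Y,\Lambda_{\ge d}(X/Y))$$
is a crossed complex of level $m$.

Conversely, we associate with $(Y,L)$ an ω-category $E(Y,L)$. Below dimension $d$ it is $Y$. For $n\ge d$, an $n$-cell is a $d$-cell $y$ of $Y$ together with a table
$$\xi=(\xi_d^\pm,\dots,\xi_n^\pm),\qquad\xi_j^\pm\in L_j(y),\qquad\xi_n^-=\xi_n^+,$$
such that $\partial\xi_{j+1}^\pm=\xi_j^+-\xi_j^-$ and both $\xi_d^\pm$ lift $[y]\in\Lambda_d(Y)(y)$.

For fixed $y$, these tables form a connected component of the ω-groupoid that the globular Dold–Kan correspondence [Bou] associates with $L(y)$, shifted down by $d$. This defines sources, targets, units and the compositions $*_i$ for $i\ge d$. In such a composite, the entries of degree greater than $i$ add.

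The $(d-1)$-source and $(d-1)$-target of $(y,\xi)$ are those of $y$, and a $(d-1)$-cell $y$ is identified with $(y,0)$. For $i<d$ we put, entry by entry,
$$(y,\xi)*_i(y',\xi')=(y*_iy',\ \xi*_iy'+y*_i\xi').$$
The Leibniz rule shows that this is a cell. It is induced by a chain map, so it satisfies the exchange law with $*_k$ for $k\ge d$. The remaining axioms are the relations of 2.1.

By construction, $E(Y,L)$ is an $(\infty,m)$-category with $\tau_dE(Y,L)=Y$, and
$$\pi_q(E(Y,L),x)=H_q(L)(x)\qquad(x\in Y_m,\ q>d). \tag{6}$$

**Lemma 6.3.** *An ω-functor $f:X\to X'$ between $(\infty,m)$-categories is an equivalence if and only if $\tau_df$ is an equivalence and $\pi_q(X,x)\to\pi_q(X',fx)$ is bijective for all $x\in X_m$ and $q>d$.*

*Proof.* Necessity follows from (R2) and 2.6.

Suppose that the conditions hold. For a $k$-cell $y$ with $m<k<q$, composition with $y$ gives a natural isomorphism $\pi_q(X,sy)\simeq\pi_q(X,y)$, by (R3). So for $q>d$, the ω-functor $f$ is bijective on $\pi_q$ at every $(q-1)$-cell.

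Essential surjectivity is inherited from $\tau_df$. Let $u,v$ be parallel $k$-cells and let $\beta:fu\to fv$ be a $(k+1)$-cell. We need $\alpha:u\to v$ with $f\alpha\sim\beta$. For $k<d$, it is provided by $\tau_df$ and 2.6.

For $k\ge d$ we have $fu\sim fv$, and hence $u\sim v$. This follows from (R2) applied to $\tau_df$ if $k=d$, and from injectivity on $\pi_k$ if $k>d$. Choose a cell $u\to v$ and correct it using surjectivity on $\pi_{k+1}$ at $u$. ∎

**Theorem 6.4.** *The functors $\Phi$ and $E$ preserve weak equivalences, and there are natural weak equivalences*
$$\eta:X\to E\Phi(X),\qquad\varepsilon:\Phi E(Y,L)\to(Y,L).$$
*Thus strict $(\infty,m)$-categories and crossed complexes of level $m$ have equivalent homotopy categories, and equivalent ∞-categorical localizations.*

*Proof.* Every cell of $Y$ is isomorphic in $\mathcal K(Y)$ to an $m$-cell. By (6) and Lemma 6.3, $E$ therefore preserves and reflects weak equivalences.

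Define $\eta$ to be the identity below dimension $d$. For $n\ge d$, it sends an $n$-cell $x$ to its image in $\tau_dX$, together with the table
$$\xi_j^-=[s_jx],\qquad\xi_j^+=[t_jx]\qquad(d\le j\le n).$$
The Leibniz rule says that $\eta$ is an ω-functor, and $\tau_d\eta$ is the identity. Through (6) and Proposition 2.7(b), $\eta$ induces the map $h$ on $\pi_q(X,x)$ for $x\in X_m$ and $q>d$. Since $q\ge m+5$, this map is bijective by Theorem 5.2. So $\eta$ is an equivalence by Lemma 6.3. It follows that $\Phi$ preserves weak equivalences.

Finally, sending an $n$-cell of $E(Y,L)$ to its entry of degree $n$ is a derivation into $L_n$. These derivations define a morphism $\varepsilon$ which is the identity on $Y$. We have $E(\varepsilon)\circ\eta=\mathrm{id}$, so $E(\varepsilon)$ is an equivalence and $\varepsilon$ is a weak equivalence. ∎

## 7. Examples in dimension 2

We begin with a failure of homological coherence that involves no endomorphisms.

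**7.1.** Let $A$ and $B$ be non-empty connected categories. Let $C_{A,B}$ be the 2-category with objects $0,1,2$ and
$$C_{A,B}(0,1)=A,\qquad C_{A,B}(1,2)=B,\qquad C_{A,B}(0,2)=\{e\}.$$
The endomorphism categories are trivial and the remaining hom-categories are empty.

**Proposition 7.2.** *We have $H_q^{\rm pol}(C_{A,B})=0$ for all $q\ge6$. The nerve of $C_{A,B}$ has the homotopy type of the suspension of the join $|A|*|B|$ of the classifying spaces.*

*Proof.* We show that $e$ is terminal in $\mathcal K(C_{A,B})$. For a cell $x$ of $A$, consider the arrow $c_x=(b*_0-):x\to e$, where $b$ is any cell of $B$. Formula (3) with $k=1$ shows that it is unchanged when $b$ is replaced by $s_1b$ or $t_1b$. Since $B$ is connected, it is independent of $b$. Define $c_x=(-*_0a)$ likewise for $x$ in $B$, and put
$$c_0=(e*_0-),\qquad c_1=(b*_0-*_0a),\qquad c_2=(-*_0e),\qquad c_e=\mathrm{id}.$$
These arrows are compatible with the generators of index $0$ by associativity. They are compatible with the other generators by exchange, since $b*_0y=e$ for every cell $y$ of $A$, and symmetrically for $B$. So they form a cocone on the identity functor with $c_e=\mathrm{id}$, and $e$ is terminal. Corollary 5.4 with $r=1$ gives the first assertion.

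The Street nerve of a 2-category is weakly equivalent to the diagonal of its bisimplicial nerve [BC; Gue, §6.3]. The realization of the latter is a quotient of $\Delta^2\times|A|\times|B|$. The factor $|B|$ is collapsed over the edge $01$, the factor $|A|$ over the edge $12$, and both over the edge $02$.

Over each interior segment parallel to $02$ lies a copy of $|A|*|B|$. It is collapsed to a point at the vertex $1$ and to an interval at the edge $02$. This gives the second assertion. ∎

Take for $A$ and $B$ finite posets realizing the spheres $S^a$ and $S^b$, with $a,b\ge1$ and $q=a+b+2\ge6$. Then
$$H^{\rm sing}_q(C_{A,B})=\mathbb Z,\qquad H^{\rm pol}_q(C_{A,B})=0.$$
For $q=6$, both posets can be taken to have six elements. In particular, freeness cannot be dropped from the bubble-free conjecture of [Gue, §6.6].

We end by showing that the range in Theorem 5.2 cannot be improved.

**7.3.** Consider the strict monoidal category whose objects are the positive integers, whose arrows are the integer matrices with all column sums odd, and whose tensor product is the Kronecker product. All its hom-sets are non-empty, and $\{\pm1\}$ acts freely on them.

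Let $W$ be the 2-category with the same objects, whose 1-cells are the orbits $\{\pm U\}$ and whose 2-cells are the bijections between parallel orbits. The matrix product and the Kronecker product extend to these bijections, and make $W$ a monoid in 2-categories. Between two parallel 1-cells there are exactly two 2-cells. They differ by a sign, and signs multiply under all compositions.

Let $D$ be the group $\mathbb Z/2$, regarded as a category with one object. The anticommuting involutions
$$U=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad V=\begin{pmatrix}0&1\\1&0\end{pmatrix}$$
define a functor $w:D\times D\to W$. Define a 3-category $Z$ with two objects $x,y$ by
$$Z(x,x)=W,\quad Z(x,y)=D\times W,\quad Z(y,x)=W\times D,\quad Z(y,y)=\{1_y\}\sqcup(D\times W\times D).$$
To compose, concatenate, apply $w$ to two adjacent factors $D$, and multiply adjacent factors $W$.

Replacing $W$ by the trivial monoid gives a finite 2-category $C$, in which $C(x,x)$ is trivial. The projection $Z\to C$ lifts cells of dimension at most $3$ with prescribed boundary.

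**Proposition 7.4.** *For every $r\ge0$, there are a finite $(r+2)$-category $X$ and an $r$-cell $x$ with $\mathcal H_{r+4}(X)(x)\ne0$, whereas $\pi_{r+4}(X,x)=0$.*

*Proof.* We first treat $r=0$, with $X=C$. Let $P\to C$ be a resolution, and lift its restriction to the 3-skeleton to a 3-functor $\rho$ with values in $Z$. For $z\in P_4$, let $\kappa(z)\in\mathbb Z/2$ be $0$ if $\rho(sz)=\rho(tz)$, and $1$ otherwise. Since signs multiply, $\kappa$ is additive under all compositions. It takes the same value on parallel 4-cells. It therefore defines a homomorphism $\mathcal H_4(C)(x)\to\mathbb Z/2$.

Choose in $P$ 1-cells $f:x\to y$ and $g:y\to x$, and 2-cells $a:f\to f$ and $b:g\to g$ lying over the generators of the two copies of $D$. Put
$$e=g*_0f,\qquad a'=g*_0a,\qquad b'=b*_0f.$$
By exchange, $a'*_1b'=b'*_1a'$. Since $C(x,x)$ is trivial, there are 3-cells $\alpha:a'\to e$ and $\beta:b'\to e$, and then a 4-cell
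$$z:\alpha*_1\beta\to\beta*_1\alpha.$$
The cells $\alpha,\beta,z$ all lie over the cell $x$. In $\Lambda(P/C)(x)$ we therefore have $\partial[z]=[\beta]+[\alpha]-[\alpha]-[\beta]=0$.

The orbits $\rho(a')$ and $\rho(b')$ are represented by matrices of the form $S=1\otimes V\otimes S'$ and $T=T'\otimes U\otimes1$. Choose their signs so that $\rho(\alpha)$ sends $S$, and $\rho(\beta)$ sends $T$, to the identity matrix. Then $\rho(\alpha*_1\beta)$ sends $ST$ to the identity, while $\rho(\beta*_1\alpha)$ sends $TS=-ST$ to the identity. Hence $\kappa(z)=1$, and $\mathcal H_4(C)(x)\ne0$.

For general $r$, let $\Sigma Y$ denote the ω-category with two objects and with $Y$ as its only non-trivial hom. The functor $\Sigma$ preserves resolutions. By Propositions 2.7 and 3.2, $\mathcal H_{q+1}(\Sigma Y)(x)\simeq\mathcal H_q(Y)(x)$ for $q\ge3$. So $X=\Sigma^rC$ has the required property. ∎
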